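\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,a4paper]{revtex4}

\usepackage{amsfonts,amsthm}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\R{\mathbf{R}}
\def\tr{\operatorname{tr}}
\def\Vol{\operatorname{Vol}}
\def\weff{w_{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{$w=-1$ as an Attractor without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued from the Liouville measure that solutions with $P=-\rho$ are attractors of perturbed Robertson-Walker and Bianchi I cosmologies. We prove a form of this statement in full general relativity, with no symmetry and no smallness condition on the inhomogeneities. Suppose that scalar fields travel a distance $D$ between an initial slice and a later expanding region, and let $L$ be the logarithm of the ratio of Hubble rates, plus an explicit geometric constant. For $D\geq\sqrt2L$, the light rays that bound the past of this region have mean logarithmic redshift at least $D^2/2L$. This bound is optimal, and improves the known bound, which is linear in $D$. The mean null energy on these rays, in Hubble units, is at most $2(L+1)^2/D^2$. We also obtain lower bounds on the growth of lengths and volume in toroidal universes. For potentials that grow subexponentially it follows that, with probability tending to one as the initial energy density is raised, every everywhere-expanding low energy slice is reached with effective equation of state close to $-1$. The conclusion fails for potentials with an exponential growth rate, however small.
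\end{abstract}

\maketitle

\section{Introduction}

The probability of inflation is commonly discussed in terms of the Liouville measure on the space of cosmological solutions \cite{GHS,GT,SW}. Although this measure is conserved, the observables of homogeneous models are drawn towards attractors \cite{BGKZ,RC}. The two facts are compatible because the overall volume is a phase space variable but not an observable \cite{CS}. Sloan \cite{Sloan} applied this reasoning to Bianchi I models and to finitely many perturbation modes about a flat Friedmann-Robertson-Walker (FRW) background. He concluded that, as the initial Hubble rate is taken to infinity, any measure on observables becomes peaked on solutions with a long period of $w=P/\rho=-1$. The mechanism was later recast in terms of contact geometry \cite{DS}.

This leaves two questions. The first is for which matter the conclusion is true, since, as we shall see, it does not hold for every potential. The second is whether it survives the inclusion of all modes with large amplitudes, when there is no background about which to expand.

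Several results bear on the second question. Cosmic no-hair theorems are known for homogeneous models \cite{Wald} and for small perturbations \cite{Ringstrom}, and large inhomogeneities have been studied numerically \cite{East,Clough}. With a positive cosmological constant, mean curvature flow shows that some region keeps expanding \cite{KS}. Exponential growth of the volume has been proved by that method in $2+1$ dimensions \cite{CSV}, and in $3+1$ dimensions when there is a symmetry group with two-dimensional orbits \cite{CHSV,WS}. A scalar potential is allowed in \cite{WS}, provided that it varies by less than a factor of $3/2$.

The work closest to ours is the field excursion bound of Herderschee and Wall \cite{HW}. They consider an inhomogeneous spacetime with a flat final slice, and touch the past of an observer with a mean-convex surface in the initial slice. In units $8\pi G=1$, they find one light ray on which
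\be \label{HWbound} \log(1+z)\geq \sqrt2\,D-\log(H_i/H_f), \ee
where $D$ is the distance travelled in field space. In FRW this is saturated only when $\ddot a=0$ \cite{Rudelius}, so it is far from sharp in the inflationary regime. Moreover, the redshift of one ray does not determine the expansion of space, or the stress-energy that the ray encounters.

This paper has two aims. The first is to prove bounds on redshift, stress-energy and volume that hold without symmetry. Write $L$ for $\log(H_i/H_f)$ plus a constant defined in section \ref{GR}. We replace the right side of (\ref{HWbound}) by the optimal value $D^2/2L$, on average over a sphere of rays, and show that the null energy on those rays is small when $D\gg L$ (Theorem \ref{T1}). We then bound the growth of lengths and volume (Theorem \ref{T2}). The main new ingredients are an estimate for the areas swept out by the rays, and a contracting map from the final slice to the initial one. The second aim is to deduce the attractor statement of \cite{Sloan}, with an explicit probability and a condition on the potential (Theorem \ref{T3}). As in \cite{Sloan} and \cite{HW}, we compare an early slice with a late one. We do not prove that given initial data reach a late slice.

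In section \ref{Observables} we say what is to be measured, and in section \ref{Toy} we treat homogeneous models as an illustration. Section \ref{GR} contains our assumptions, and section \ref{Past} the geometry of the rays. The attractor is established along rays in section \ref{Attractors}, for lengths and volumes in section \ref{Volumes}, and in probability in section \ref{Generic}. Sections \ref{Discussion} and \ref{Conclusions} discuss the limits of the results and conclude.

\section{A Note on Observables} \label{Observables}

The size of the universe on one slice is not observable, but ratios between slices are. We use
\be N=\f13\log\f{\Vol(\Sigma_f)}{\Vol(\Sigma_i)},\qquad L_0=\log\f{H_i}{H_f},\qquad Z=\log(1+z), \ee
where $z$ is the redshift of a light ray between observers normal to the two slices. In flat FRW, $Z=N$ and $-d\log H/dN=\f32(1+w)$. The average of $w$ over e-folds is therefore given by
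\be \label{weff} 1+\weff=\f{2L_0}{3N}. \ee
We take (\ref{weff}) as the definition of the effective equation of state when there is no symmetry.

Liouville's theorem describes how a probability density changes between slices. It does not change the probability of a set of solutions: where the density rises, its support narrows. To show that $\weff$ is probably near $-1$ one must therefore show that most initial data lead to $N\gg L_0$. We will obtain this from a bound on individual solutions, and use the measure only in the final step.

\section{Toy Model} \label{Toy}

Consider first a homogeneous expanding model with spatial scalar curvature ${}^3R\leq0$, which includes all Bianchi types other than IX \cite{Wald}. Let it contain scalar fields $\phi$, together with matter obeying the null energy condition. The Raychaudhuri equation and the Hamiltonian constraint give
\be \label{eps} \epsilon:=-\f{\dot H}{H^2}=\f{\rho+P}{2H^2}+\f{\sigma_{ab}\sigma^{ab}}{2H^2}-\f{{}^3R}{6H^2}\ \geq\ \f12\left|\f{d\phi}{dN}\right|^2 . \ee
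Since $\int\epsilon\,dN=L_0$, the Cauchy-Schwarz inequality bounds the distance travelled by the fields:
\be \label{toybound} D\leq\int\sqrt{2\epsilon}\,dN\leq\sqrt{2NL_0},\qquad\text{so}\qquad N\geq\f{D^2}{2L_0},\qquad \f1N\int\epsilon\,dN\leq\f{2L_0^2}{D^2}. \ee
This is an elementary variant of Lyth's argument \cite{Lyth}. Each of the three terms in $\epsilon$ is non-negative. Thus if $D\gg L_0$, then $\rho+P$, the shear and the curvature are all small on average.

For a polynomial potential the typical value of $D$ grows as a power of $H_i$, while $L_0$ grows logarithmically. For an exponential potential they grow at the same rate, and the familiar power-law attractors \cite{Halliwell} suggest that the conclusion should then fail. Let us show that it fails for every solution of flat FRW with one field and
\be \label{cosh} V=V_0(\cosh\alpha\phi-1),\qquad V_0,\alpha>0. \ee
Write a prime for $d/dN$ and $u=\phi'$. Then $\epsilon=u^2/2\leq3$, $V=(3-\epsilon)H^2$ and $u'=-(3-\epsilon)u-V_{,\phi}/H^2$. The function $G=\tanh(\alpha\phi/2)$ obeys $|G|\leq1$, $G_{,\phi}\leq\alpha/2$ and $GV_{,\phi}=\alpha V$. Using $3\sqrt{2\epsilon}\leq3\alpha/2+3\epsilon/\alpha$, we find
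\be (Gu)'=G_{,\phi}u^2-(3-\epsilon)Gu-\alpha(3-\epsilon)\leq-\f{3\alpha}2+\left(2\alpha+\f3\alpha\right)\epsilon . \ee
As $|Gu|\leq\sqrt6$, integration over any interval of any expanding solution gives
\be \label{counter} N\leq\left(\f43+\f2{\alpha^2}\right)L_0+\f{4\sqrt6}{3\alpha}. \ee
Hence $\liminf(1+\weff)\geq\alpha^2/(2\alpha^2+3)$ as $L_0\to\infty$, uniformly over solutions. Further, a period in which $1+w\leq\alpha^2/(4\alpha^2+6)$ lasts at most $8\sqrt6/3\alpha$ e-folds, however large $H_i$ may be. States with $P=-\rho$ are allowed in this model, but no measure makes them persist. The claim of \cite{Sloan} therefore needs a condition on the matter.

The derivation of (\ref{toybound}) used homogeneity in an essential way. In general neither ${}^3R$ nor $\dot H$ has a sign, and the potential enters the focusing of timelike geodesics. It does not enter the focusing of light rays, so we will work with those.

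\section{GR and Hubble Slices} \label{GR}

Let $(M,g)$ be a smooth, globally hyperbolic, four-dimensional spacetime of signature $(-+++)$. Let $\phi$ be a smooth map from $M$ to a Riemannian field space of any dimension. Our only dynamical assumption is that
\be \label{E} R_{ab}k^ak^b\geq|d\phi(k)|^2\qquad\text{for all null }k. \ee
This follows from Einstein's equations for minimally coupled scalars with any potential, if the remaining stress-energy obeys the null energy condition. The other matter may be coupled to the scalars.

Let $\Sigma_i$ and $\Sigma_f\subset I^+(\Sigma_i)$ be smooth spacelike Cauchy surfaces with complete induced metrics $q$. Write $n$ for the future unit normal and $K=\nabla n$ for the extrinsic curvature. A surface in either slice, with unit normal $\nu$ and second fundamental form $II=\nabla\nu$, has expansion
\be \label{theta} \theta=\tr(K-II) \ee
along the null vector $n-\nu$, the trace being taken over its tangent plane.

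\emph{The initial slice.} We assume that $\Sigma_i=\R^3$, with coordinates in which, for constants $\mu\geq1$ and $H_i>0$,
\be \label{I} \delta_{ab}\leq q_{ab}\leq\mu^2\delta_{ab},\qquad \theta\leq2H_i\ \text{ for every coordinate plane and both choices of }\nu . \ee
By a coordinate plane we mean any affine plane in $\R^3$. In flat FRW one can take $\mu=1$ and $H_i$ the Hubble rate. The universal cover of \emph{any} smooth data on a three-torus satisfies (\ref{I}) for some $\mu$ and $H_i$. These constants will enter only through their logarithms. We call the spacetime \emph{toroidal} if it is such a cover. A lattice $\Gamma$ then acts on $M$ by isometries which preserve $\phi$ and both slices, and which translate $\Sigma_i$. Volumes refer to the quotients by $\Gamma$.

\emph{The final slice.} Fix $0<H_f<H_i$ and $0\leq\kappa<1$. Define a radius $r$ by $\kappa\coth(\kappa H_fr)=(1+\kappa)/2$, so that $r=2/H_f$ when $\kappa=0$. Let $B_x$ be the closed metric ball of radius $r$ about $x\in\Sigma_f$. We call $B_x$ a \emph{Hubble ball} if throughout it
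\be \label{F} \tr_\Pi K\geq2H_f\ \text{ for every tangent two-plane }\Pi,\qquad \operatorname{Ric}(q)\geq-2\kappa^2H_f^2\,q . \ee
This says that areas are expanding, at a rate which dominates any negative spatial curvature. The ball need not be close to homogeneous. Nothing is assumed about the rest of $\Sigma_f$, which may pass through black holes. By averaging over planes, the usual Hubble rate $\tr K/3$ is at most $H_i$ on $\Sigma_i$ and at least $H_f$ on a Hubble ball. Upper bounds on (\ref{weff}) therefore also hold for the usual rates. We set
\be \label{Ldef} H_*=\f{1-\kappa}2H_f,\qquad L=\log\f{\mu H_i}{H_*}=L_0+\log\f{2\mu}{1-\kappa}. \ee

Suppose that $B_x$ is a Hubble ball, that $v$ is a unit vector at $x$, and that the geodesic in the direction $v$ is minimizing beyond $y=\exp_x(rv)$. Then $\partial B_x$ is smooth near $y$. By the Laplacian and Bishop comparison theorems \cite{Petersen}, its mean curvature at $y$ is at most $2\kappa H_f\coth(\kappa H_fr)=(1+\kappa)H_f$, and its area per unit solid angle is
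\be \label{Bishop} j(v)\leq\f{\sinh^2(\kappa H_fr)}{\kappa^2H_f^2}=\f4{(1-\kappa)(1+3\kappa)H_f^2}\leq\f1{H_*^2}. \ee
From (\ref{theta}) and (\ref{F}), with $\nu$ the outward normal, it follows that
\be \label{thetaf} \theta\geq2H_*\quad\text{at }y. \ee

Finally, let $\Omega_x=J^-(B_x)\cap\Sigma_i$, which is compact by global hyperbolicity. We say that the ball has \emph{excursion at least $D$} if the distance in field space between $\phi(\Omega_x)$ and $\phi(B_x)$ is at least $D$.

We will use one fact about families of geodesics. If $J$ is the variation field of a family of geodesics of equal speed, with tangent $k$, then $g(J,k)$ is constant along each of them. This holds both for unit speed geodesics of $\Sigma_f$ and for light rays. In the latter case it expresses the conservation of the Liouville one-form on the space of rays \cite{CN}.

\section{The Past of a Hubble Ball} \label{Past}

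For a Euclidean unit vector $\omega$, let $f_\omega(p)=\omega\cdot p$ on $\Sigma_i$ and $\nu_\omega=\nabla f_\omega/|df_\omega|_q$. Note that $|df_\omega|_q\leq1$ by (\ref{I}). The support function of $\Omega_x$ is
\be h(x,\omega)=\max_{p\in\Omega_x}f_\omega(p). \ee
A \emph{support ray} for $\omega$ is a causal curve $\gamma$ from a point $p$ at which this maximum is attained to a point $y\in B_x$. Touching the past with a surface in order to select a ray is the device used in \cite{HW}. We will need the whole family of such rays, and in particular their areas.

\subsection{Support rays}

Let $\Pi$ be the coordinate plane $f_\omega=h(x,\omega)$. Then
\be \label{miss} I^+(\Pi)\cap B_x=\emptyset, \ee
since otherwise $\Omega_x$ would contain a neighbourhood of a point of $\Pi$, and hence points with $f_\omega>h$. A causal curve which is not a null geodesic can be deformed to a timelike one \cite{ONeill}. Thus $\gamma$ is a null geodesic.

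Take a point of $\gamma$ just after $p$. Its past light cone cuts $\Sigma_i$ in a smooth surface through $p$ which is normal to $\gamma$. The region inside this surface lies ahead of the ray, and is contained in $\Omega_x$. The surface is therefore tangent to $\Pi$, and $\gamma$ leaves $p$ in the direction $n-\nu_\omega$. We choose the affine parameter $\lambda\in[0,\ell]$ so that the tangent $k$ equals $n-\nu_\omega$ at $p$. At $y$ we then have $k=e^{-Z}(n-\nu)$ for some unit vector $\nu$.

Next take a point of $\gamma$ just before $y$. Its future light cone cuts $\Sigma_f$ in a smooth surface through $y$, whose interior lies on the side of $\nu$ and is contained in $I^+(p)$. For small $s>0$ this interior contains the open metric ball of radius $s$ about $y'=\exp_y(s\nu)$. By (\ref{miss}) that ball is disjoint from $B_x$, so
\be r+s\leq d(x,y')\leq d(x,y)+s\leq r+s. \ee
Hence $d(x,y)=r$, and a minimizing geodesic from $x$ to $y$ continues, still minimizing, to $y'$. It follows that $y=\exp_x(rv)$ for a unit vector $v$, that $\partial B_x$ is smooth near $y$, and that $\nu$ is its outward normal. If $B_x$ is a Hubble ball then (\ref{Bishop}) and (\ref{thetaf}) apply.

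Conversely, given any $x$ and any unit vector $v$ at $x$, let $\nu$ be the tangent to the geodesic $t\mapsto\exp_x(tv)$ at $t=r$. Follow the light ray with direction $n-\nu$ from that point into the past. It meets $\Sigma_i$ once, transversally, at a point $F(x,v)\in\Omega_x$. The map $F$ is smooth on the unit tangent bundle of $\Sigma_f$, and we have shown that for every $x$
\be \label{hmax} h(x,\omega)=\max_v f_\omega(F(x,v)). \ee

\subsection{Absence of caustics}

From now on let $B_x$ be a Hubble ball, and let $\theta(\lambda)$ be the expansion along a support ray of the congruence normal to $\partial B_x$. A focal point at $0<\lambda<\ell$ would give a timelike curve from $p$ to $\partial B_x$ (\cite{ONeill}, Proposition 10.48), contradicting (\ref{miss}).

There is no focal point at $\lambda=0$ either. The rays leaving $\Pi$ along $n-\nu_\omega$ form a smooth null hypersurface near $p$, with expansion $\theta_\Pi$. Points just behind it lie in $I^+(\Pi)$. The congruence from $\partial B_x$ lies in $J^-(B_x)$, so by (\ref{miss}) it contains no such points. For small $\lambda>0$, cut both hypersurfaces with a spacelike slice through $\gamma(\lambda)$. The two wavefronts are tangent, and the one from $\partial B_x$ lies ahead. Its second fundamental form with respect to the backward normal is thus the larger, and (\ref{theta}) gives $\theta(\lambda)\leq\theta_\Pi(\lambda)$. This is the usual comparison of null hypersurfaces \cite{Galloway}. So $\theta$ is bounded above as $\lambda\to0$, and the area element, which is proportional to $\exp(-\int_\lambda^\ell\theta)$, does not tend to zero. In the limit we also obtain $\theta(0)\leq2H_i$.

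Put $\eta=\theta/2$. With a prime now denoting $d/d\lambda$, the Raychaudhuri equation and (\ref{E}) give
\be \label{Ray} \eta'=-\eta^2-Q,\qquad Q:=\f12\left(R_{ab}k^ak^b+\sigma_{ab}\sigma^{ab}\right)\geq\f12|\phi'|^2, \ee
where $\sigma_{ab}$ is the shear of the congruence. Thus $\eta$ is non-increasing, and by (\ref{thetaf})
\be \label{etabounds} H_i\geq\eta(0)\geq\eta(\lambda)\geq\eta(\ell)\geq e^{-Z}H_*>0 . \ee
The area element grows along the ray by the factor $e^{2A}$, where
\be A=\int_0^\ell\eta\,d\lambda>0 . \ee

\subsection{The area estimate}

For a single ray we have no useful upper bound on $A$. We can, however, bound its average over directions. The idea is that the total area at $\Sigma_f$ is of order $H_*^{-2}$, while the positivity of $\theta$ prevents the exposed part of $\partial\Omega_x$ from being sharply curved, so that its area is at least of order $H_i^{-2}$. A related use of focusing appears in \cite{VT}, and convex hulls are applied to trapped surfaces in \cite{LM}.

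Fix $x$. For each $v$, the ray through $F(x,v)$ has direction $n-\nu_\omega$ there for exactly one $\omega$, which we call $G(v)$. This defines a smooth map between two-spheres. Let $E$ be the set of $v$ for which $f_{G(v)}(F(x,v))=h(x,G(v))$. It is compact, it labels the support rays, and $G(E)=S^2$.

Take $v\in E$ and $\omega=G(v)$. As there is no focal point, $F(x,\cdot)$ maps a neighbourhood of $v$ to a smooth surface $W\subset\Omega_x$, whose area element at $p$ is
\be \label{dA} dA_q=e^{-2A}j(v)\,dv , \ee
where $dv$ is solid angle. The rays are normal to $W$, by the constancy of $g(J,k)$, so $G$ is the Euclidean Gauss map of $W$.

Rotate the coordinates so that $f_\omega=x^3$. Near $p$ the surface $W$ is given by $x^3+u(x^1,x^2)=h$, where $u\geq0$ and $u$ vanishes at $p$. Let $b\geq0$ be the Hessian of $u$ at $p$, and let $\bar q$ be the restriction of $q$ to $T_pW$, both as matrices in the coordinates $x^1,x^2$. Since $du=0$ at $p$, the second fundamental forms of $W$ and $\Pi$ differ by $b/|df_\omega|_q$. By (\ref{theta}), (\ref{I}) and (\ref{etabounds}),
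\be \tr(\bar q^{-1}b)=|df_\omega|_q\,\big(\theta_\Pi(0)-\theta(0)\big)\leq2H_i . \ee
The eigenvalues of $\bar q^{-1}b$ are non-negative, so $\det b\leq H_i^2\det\bar q$. The solid angle swept out by the Gauss map is therefore
\be \det b\;dx^1dx^2\leq H_i^2\sqrt{\det\bar q}\;dA_q\leq\mu^2H_i^2\,dA_q . \ee
Combining this with (\ref{dA}), (\ref{Bishop}) and (\ref{Ldef}), we have
\be \label{Jac} |\operatorname{Jac}G|\leq e^{2L-2A}\quad\text{on }E. \ee

A support function is convex, so it is differentiable for almost every $\omega$, and the maximizer $p$ is then unique \cite{Schneider}. The support ray is determined by $p$ and $\omega$, so it too is unique for almost every $\omega$. By the compactness of $E$ it depends continuously on $\omega$ on this set. We write $\av{\cdot}$ for the average over $\omega$, with the uniform probability measure on $S^2$. The area formula \cite{Federer} and (\ref{Jac}) give
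\be \label{area} \av{e^{2A}}\leq\f1{4\pi}\int_Ee^{2A}\,|\operatorname{Jac}G|\,dv\leq e^{2L}. \ee
In particular $\av A\leq L$, by Jensen's inequality.

\section{Attractors} \label{Attractors}

We can now repeat the argument of the toy model along each support ray. Suppose that the ball has excursion at least $D>0$, and let $U=\log(\eta(0)/\eta(\ell))$. By (\ref{Ray}), $U=A+\int Q\,d\lambda/\eta$. By (\ref{etabounds}), $U\leq Z+L$. Therefore
\be D^2\leq\left(\int\sqrt{2Q}\,d\lambda\right)^2\leq2\int\eta\,d\lambda\int\f Q\eta\,d\lambda=2A(U-A), \ee
and so
\be \label{oneray} Z+L\geq A+\f{D^2}{2A}. \ee
This step is elementary, and related estimates of field space length on null segments are given in \cite{Ageev}. Minimizing (\ref{oneray}) over $A$ returns the linear bound (\ref{HWbound}), with the minimum at $A=D/\sqrt2$. The content of (\ref{area}) is that, when $D\gg L$, almost no support ray comes near this minimum.

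The right side of (\ref{oneray}) is convex in $A$, and decreasing for $A\leq D/\sqrt2$. If $D\geq\sqrt2L$, Jensen's inequality and $\av A\leq L$ give
\be \av Z+L\geq\av A+\f{D^2}{2\av A}\geq L+\f{D^2}{2L}. \ee

We will also need the average of $e^{-Z}$. For $1\leq\beta\leq3$ we have $\beta A+D^2/2A\geq\sqrt{2\beta}\,D$, so (\ref{oneray}) implies $Z\geq\sqrt{2\beta}\,D-(\beta-1)A-L$. As $0\leq\beta-1\leq2$, (\ref{area}) gives $\av{e^{(\beta-1)A}}\leq e^{(\beta-1)L}$. Hence $\av{e^{-Z}}\leq e^{-N_*}$, where
\be \label{Nstar} N_*=\max_{1\leq\beta\leq3}\left(\sqrt{2\beta}\,D-\beta L\right)=
\begin{cases}\sqrt2D-L, & D\leq\sqrt2L,\\ D^2/2L, & \sqrt2L\leq D\leq\sqrt6L,\\ \sqrt6D-3L, & D\geq\sqrt6L.\end{cases} \ee

To say that $P=-\rho$ along a ray we need a notion of e-folds and of Hubble units that does not rely on intermediate slices. The affine parameter supplies both. Define
\be \hat\lambda=\lambda+\f1{H_i},\qquad\tau=\log(H_i\hat\lambda),\qquad T=\tau(\ell),\qquad\bar\epsilon=\f1T\int_0^T\hat\lambda^2Q\,d\tau . \ee
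In flat FRW with constant $\epsilon$ and $a_i=1$ one has $Q=(\rho+P)/2a^2$ and, at late times, $\hat\lambda\simeq a/((1+\epsilon)H)$. Then $T\simeq(1+\epsilon)N$ and $\hat\lambda^2Q\to\epsilon/(1+\epsilon)^2$. Thus $T$ counts e-folds, and for small $\epsilon$ the quantity $\bar\epsilon$ is the average of $\f32(1+w)$. In general $\bar\epsilon$ is the average of the null energy together with the squared shear, both of which are non-negative.

Let $Y=\hat\lambda\eta$. Equation (\ref{Ray}) becomes $dY/d\tau=Y-Y^2-\hat\lambda^2Q$. We have $\int Y\,d\tau=A$, while $Y(0)\leq1$ and $Y>0$ by (\ref{etabounds}). So
\be \int_0^T\hat\lambda^2Q\,d\tau\leq A+1,\qquad D^2\leq\left(\int_0^T\sqrt{2\hat\lambda^2Q}\,d\tau\right)^2\leq2T(A+1). \ee
It follows that $T\geq D^2/2(A+1)$ and $\bar\epsilon\leq2(A+1)^2/D^2$. The function $1/(A+1)$ is convex and decreasing in $A$. The function $(A+1)^2$ is concave and increasing as a function of $e^{2A}\geq1$. We may therefore average both inequalities using (\ref{area}). We have proved the following.

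\begin{theorem} \label{T1}
Assume (\ref{E}) and (\ref{I}), and let $B_x$ be a Hubble ball with excursion at least $D>0$. Then its support rays satisfy
\be \label{T1a} \av T\geq\f{D^2}{2(L+1)},\qquad\av{\bar\epsilon}\leq\f{2(L+1)^2}{D^2},\qquad\av{e^{-Z}}\leq e^{-N_*}. \ee
If $D\geq\sqrt2L$, then
\be \label{T1b} \av Z\geq\f{D^2}{2L}. \ee
\end{theorem}

These are the homogeneous bounds (\ref{toybound}), with the same coefficients. They also hold for typical rays: by (\ref{area}), the fraction of directions with $A>L+s$ is at most $e^{-2s}$.

The bounds are optimal. The power-law solution $a\propto t^{1/\epsilon}$ of a single field in an exponential potential has $\mu=1$ and $\kappa=0$, with
\be \label{powerlaw} D=\sqrt{2\epsilon}\,N,\qquad L=\epsilon N+\log2,\qquad Z=N. \ee
Then $D^2/2L\geq N-(\log2)/\epsilon$. For each $0<\epsilon<1$, (\ref{T1b}) is therefore attained up to an additive constant as $N\to\infty$. In the same limit the bound on $\av{\bar\epsilon}$ tends to $\epsilon$, and the true value is $\epsilon/(1+\epsilon)^2$.

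\section{Lengths and Volumes} \label{Volumes}

A large redshift on a special set of rays need not by itself imply that space has grown. To obtain growth, we move the Hubble ball and show that its past hardly moves.

By (\ref{hmax}), $h$ is the maximum of a compact family of smooth functions, so it is locally Lipschitz in $(x,\omega)$. Let $c(t)$ be a smooth unit speed curve in $\Sigma_f$, each point of which is the centre of a Hubble ball with excursion at least $D$. Suppose that $h(c(t),\omega)$ is differentiable in $t$ at $t_0$, and let $v$ label a support ray for $\omega$ at $c(t_0)$. Extend $v$ smoothly to a unit vector field $v(t)$ along $c$, and put
\be y(t)=\exp_{c(t)}(rv(t)),\qquad p(t)=F(c(t),v(t)). \ee
The function $h(c(t),\omega)-f_\omega(p(t))$ is non-negative and vanishes at $t_0$, so $\partial_th=df_\omega(\dot p)$ there.

We evaluate this using the constancy of $g(J,k)$ twice. Along the light ray it gives $q(\dot p,\nu_\omega)=e^{-Z}q(\dot y,\nu)$. Along the geodesic from $c$ to $y$ it gives $q(\dot y,\nu)=q(\dot c,v)$. Hence
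\be \label{dh} \partial_th=|df_\omega|_q\,e^{-Z}q(\dot c,v),\qquad|\partial_th|\leq e^{-Z}. \ee

Now assign to each $x$ the Steiner point \cite{Schneider} of the convex hull of $\Omega_x$,
\be \Psi(x)=3\av{h(x,\omega)\,\omega}\in\R^3 . \ee
The bound (\ref{dh}) holds for almost every $(t,\omega)$. By Fubini's theorem and Theorem \ref{T1}, in the Euclidean norm,
\be \label{Lip} |\Psi(c(t_2))-\Psi(c(t_1))|\leq3\int_{t_1}^{t_2}\av{e^{-Z}}\,dt\leq3e^{-N_*}(t_2-t_1). \ee

Suppose that the spacetime is toroidal, and let $\xi\in\Gamma$. Translating the ball by $\xi$ translates $\Omega_x$, so $h(\xi x,\omega)=h(x,\omega)+\omega\cdot\xi$. Since $3\av{\omega_a\omega_b}=\delta_{ab}$, we have
\be \Psi(\xi x)=\Psi(x)+\xi . \ee
A loop in $\Sigma_f/\Gamma$ in the class $\xi$ lifts to a curve from $x$ to $\xi x$. If (\ref{Lip}) applies to it, its length is at least $e^{N_*}|\xi|/3$. The initial torus contains a loop in this class of length at most $\mu|\xi|$.

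If every $B_x$ is a Hubble ball with excursion at least $D$, then $\Psi$ descends to a map $\Sigma_f/\Gamma\to\R^3/\Gamma$ with Lipschitz constant at most $3e^{-N_*}$. This map is onto. Indeed, the flow of a $\Gamma$-invariant timelike vector field gives an equivariant diffeomorphism $\Sigma_f\to\Sigma_i$, and linear interpolation in $\R^3$ is an equivariant homotopy from it to $\Psi$. The map of tori therefore has degree $\pm1$. Consequently
\be \mu^{-3}\Vol(\Sigma_i)\leq\Vol_\delta(\R^3/\Gamma)\leq\left(3e^{-N_*}\right)^3\Vol(\Sigma_f), \ee
and we arrive at our second result.

\begin{theorem} \label{T2}
Assume (\ref{E}) and (\ref{I}), and let the spacetime be toroidal.

(a) Suppose that every point of a smooth loop in the final torus is the centre of a Hubble ball with excursion at least $D>0$. Then the loop is at least $e^{N_*}/3\mu$ times as long as the shortest loop in the same class on the initial torus.

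(b) If every point of $\Sigma_f$ is the centre of such a ball, then
\be \label{T2b} N\geq N_*-\log3\mu\geq\sqrt6D-3L-\log3\mu . \ee
In particular, $\weff\to-1$ whenever $D/L\to\infty$.
\end{theorem}

Part (a) places no condition on $\Sigma_f$ away from the loop. For the solutions (\ref{powerlaw}) with $1/3\leq\epsilon\leq1$, the choice $\beta=1/\epsilon$ in (\ref{Nstar}) gives $N_*\geq N-(\log2)/\epsilon$. The first inequality in (\ref{T2b}) is therefore sharp up to an additive constant throughout the range $\sqrt2\leq D/L\leq\sqrt6$. This range includes the threshold for accelerated expansion.

\section{Prolonged Expansion is Generic} \label{Generic}

It remains to show that $D\gg L$ is typical. Let the field space be $\R^d$, with a continuous potential $V\geq0$ that tends to infinity at large field. Fix $H_f$, $\kappa$ and an energy density $V_f>\min V$. Call a Hubble ball \emph{late} if $V\leq V_f$ on it, and call a slice late if all of its balls $B_x$ are late Hubble balls. Let $R_f$ be the largest value of $|\phi|$ for which $V\leq V_f$. For large $H_i$, let $R_i$ be the radius of the largest ball about the origin on which $V\leq\f32H_i^2$.

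Consider an ensemble of toroidal initial data satisfying (\ref{I}), with $|\phi-\phi_0|\leq\Delta$ on $\Sigma_i$, where $\phi_0$ is the spatial mean of $\phi$. The size of the torus is arbitrary, and there is no cut-off on the modes. In the homogeneous theory, the Liouville measure on the slice $H=H_i$, with the volume and the direction of $\dot\phi$ integrated out, is proportional to
\be \label{Liouville} (3H_i^2-V)_+^{d/2}\,d^d\phi_0 . \ee
For $d=1$ this is the background measure of \cite{Sloan}. We assume only that the distribution of $\phi_0$ is at most $C$ times the normalization of (\ref{Liouville}) to a probability measure. All other degrees of freedom may be distributed in any way, and may be correlated with $\phi_0$.

The density in (\ref{Liouville}) is at most $(3H_i^2)^{d/2}$ everywhere, and at least $(\f32H_i^2)^{d/2}$ for $|\phi_0|\leq R_i$. So for any $X>0$,
\be \label{prob} \Pr(|\phi_0|\leq X)\leq2^{d/2}C\,(X/R_i)^d . \ee
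Given $0<\delta\leq1$, put $D=2(L+1)/\delta$. If $|\phi_0|>R_f+\Delta+D$, then every late ball has excursion at least $D$. Theorem \ref{T1} gives $\av{\bar\epsilon}\leq\delta^2/2$ and $\av Z\geq2L/\delta^2$. For a late slice we use (\ref{T2b}). Since $\log\mu\leq L$ and $\log3<4$,
\be N\geq\f{2\sqrt6\,(L+1)}\delta-4(L+1)\geq\f{(2\sqrt6-4)(L+1)}\delta\geq\f{2L_0}{3\delta}. \ee
Taking $X=R_f+\Delta+D$ in (\ref{prob}), we obtain the attractor theorem.

\begin{theorem} \label{T3}
For any such ensemble and any $0<\delta\leq1$, there is a set of initial data of probability at least
\be \label{T3p} 1-2^{d/2}C\left(\f{R_f+\Delta+2(L+1)/\delta}{R_i}\right)^d \ee
with the following property. In any globally hyperbolic development of these data obeying (\ref{E}), every late ball has $\av{\bar\epsilon}\leq\delta^2/2$ and $\av Z\geq2L/\delta^2$, and every late slice has
\be -1<\weff\leq-1+\delta . \ee
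\end{theorem}

Suppose that $V$ grows subexponentially, meaning that for each $\alpha>0$ it is bounded by a multiple of $e^{\alpha|\phi|}$. Then $R_i/\log H_i\to\infty$. The probability (\ref{T3p}) thus tends to one as $H_i\to\infty$, provided that $C$ stays bounded and that $\Delta$ and $\log\mu$ are $o(R_i)$. The inhomogeneities may therefore grow without bound in this limit. For $V=m^2|\phi|^2/2$ we have $R_i=\sqrt3H_i/m$. With $\Delta$ and $\mu$ fixed, the exceptional probability is then $O\big((\log H_i/H_i)^d\big)$.

The growth condition cannot be relaxed to allow any positive exponential rate. For the potential (\ref{cosh}), equation (\ref{counter}) keeps $\weff$ away from $-1$ on every flat FRW solution, whatever the value of $\alpha>0$. In this sense subexponential growth is the condition under which $w=-1$ is an attractor.

\section{Discussion} \label{Discussion}

Let us compare our results with (\ref{HWbound}). Apart from the constant in $L$, the gain in redshift is
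\be \f{D^2}{2L}-\left(\sqrt2D-L\right)=\f{(D-\sqrt2L)^2}{2L}. \ee
For $D=10^3$ and $L=20$, the linear bound gives about $1400$ e-folds of redshift and (\ref{T1b}) gives $25000$. We do not require the final slice to be flat, and we also control the null energy, lengths and volume. On the other hand, \cite{HW} needs only one barrier surface on the initial slice and the field values on one ray. We use the global chart (\ref{I}) and the excursion of the whole ball.

Our theorems are conditional on the late ball or slice. They do not exclude initial data that collapse everywhere. They say that a solution either fails to produce an expanding low energy region, or produces it through a long period of the kind described. In this respect they complement the no-hair theorems \cite{Ringstrom,CSV,CHSV,WS}, which follow restricted data forward in time and give more detailed asymptotics. If the probability of reaching a late slice stays bounded below, then Theorem \ref{T3} also gives $\weff\to-1$ in probability conditional on doing so. We also need the fields to start far from the low energy region throughout $\Omega_x$. We therefore say nothing about small field models, which are known to be more sensitive to inhomogeneity \cite{Clough}.

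Two further limits should be stated. First, Theorem \ref{T1} controls the component of the stress-energy along the support rays, and Theorem \ref{T2} the effective equation of state. Without homogeneity we have not shown that every component of the stress-energy approaches that of a cosmological constant. Second, for $D>\sqrt6L$ our volume bound is linear in $D$, whereas the homogeneous bound is quadratic. The loss occurs because (\ref{area}) controls $\av{e^{(\beta-1)A}}$ only for $\beta\leq3$, so that rare rays may dominate $\av{e^{-Z}}$. We do not know whether such rays occur in solutions. The redshift bound (\ref{T1b}) is unaffected.

Finally, the ensemble is specified at high energy, as in \cite{Sloan}. A measure specified at low energy is a different ensemble and gives different probabilities \cite{GT,SW}. Theorems \ref{T1} and \ref{T2} do not involve this choice. All of our arguments are classical, and they do not apply where quantum fluctuations violate (\ref{E}).

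\section{Conclusions} \label{Conclusions}

The attraction to $w=-1$ proposed in \cite{Sloan} has a counterpart in the full theory, which needs neither a background nor a truncation of the modes. Its origin is the focusing of light. The past of an expanding Hubble ball can gain only about $L$ e-folds of area radius between the two slices, while any motion of the scalar fields focuses the rays that bound it. The fields can therefore cover a distance $D\gg L$ only by moving slowly, over at least $D^2/2L$ e-folds of redshift on average. When this happens at every point of a late slice, distant balls have nearby pasts, and the slice must be exponentially larger than the initial one. For subexponential potentials, nearly all high energy data in the ensembles we have considered have $D\gg L$. Any such universe that reaches an everywhere-expanding low energy slice has done so with an effective equation of state close to $-1$.

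\end{document}
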